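\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{defi}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\pt}{\mathbin{\widehat\otimes}}

\title[Universality, ultrapowers and approximation]{Complementable universality, ultrapowers and hereditary approximation properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a separable reflexive space with the approximation property. We show that if some separable space is complementably universal for the subspaces of $X$, then all these subspaces have the compact approximation property. The proof rests on a converse to Enflo's criterion. We also show that, for arbitrary Banach spaces, the approximation property of all subquotients and the Lidskii trace formula pass to ultrapowers. This settles the ultrapower question of Johnson and Szankowski with subquotients in place of subspaces, but not their original question.
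\end{abstract}

\maketitle

\section{Introduction}

A Banach space has the \emph{approximation property} (AP) if its identity is a limit of finite rank operators, uniformly on compact sets. Allowing compact operators gives the \emph{compact approximation property} (CAP). Either property is called \emph{metric} when the operators can be taken to be contractions. A space has the \emph{hereditary approximation property} (HAP) if all its closed subspaces have the AP.

After the counterexamples of Enflo \cite{E} and Davie \cite{D}, Szankowski \cite{S} showed that a space with the HAP is \emph{near Hilbert}: it has type $p$ and cotype $q$ whenever $p<2<q$. Non-Hilbertian spaces with the HAP were found by Johnson \cite{J}, Pisier \cite{Pi}, and Johnson and Szankowski \cite{JS2}. We are concerned with two questions about this class.

The first one involves universality. A space $U$ is \emph{complementably universal} for a family if it contains a complemented isomorphic copy of each member. If $X$ is separable, reflexive and has the HAP, then the theorems of Grothendieck \cite{G} and Pe\l czy\'nski \cite{Pe} provide a separable space which is complementably universal for the subspaces of $X$. Johnson and Szankowski \cite{JS} proved that there is no such space for $X=\ell_p$, $2<p<\infty$. Cuellar Carrera \cite{Cu}, working on the ergodic conjecture of Ferenczi and Rosendal \cite{FR}, extended this to all spaces which are not near Hilbert.

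Both proofs rebuild a particular counterexample to the AP so that it depends on a point of the Cantor set. It is natural to ask whether the failure of approximation is by itself an obstruction to universality. We show that it is, in the following sense.

\begin{teo}\label{A}
Let $X$ be a separable reflexive space with the AP. Suppose that a Banach space of density character less than the continuum is complementably universal for the subspaces of $X$. Then every subspace of $X$ has the metric CAP. The same statement holds with quotients in place of subspaces.
\end{teo}

No type or cotype assumption is made, so the theorem applies to near Hilbert spaces. There are two steps. In Section \ref{crit} we deform any subspace satisfying a general form of Enflo's criterion into a one-parameter scale of subspaces with no separable complementably universal space. In Section \ref{refl} we prove that every separable reflexive space without the CAP satisfies that criterion.

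The second question, raised in \cite{JS2}, is whether the HAP is preserved by ultrapowers. By a \emph{subquotient} of $X$ we mean a quotient of a closed subspace. A complex space $X$ is a \emph{Lidskii space} if the trace of each element of the projective tensor product $X^*\pt X$ equals the sum of the eigenvalues of the associated operator, whenever these are absolutely summable. Weak Hilbert spaces \cite{Pi} and the $\Gamma$-spaces of \cite{JS3} are Lidskii spaces. Figiel and Johnson \cite{FJ} described the class by an approximation property for nests.

Recall that $W$ is \emph{crudely finitely representable} in $X$ if its finite dimensional subspaces embed into $X$ with a common isomorphism constant. Ultrapowers of $X$ are the basic example.

\begin{teo}\label{B}
Let $W$ be crudely finitely representable in a Banach space $X$.
\begin{enumerate}
\item If every subquotient of $X$ has the AP, then so does every subquotient of $W$.
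\item If $X$ is a Lidskii space, then so is $W$.
\end{enumerate}
\end{teo}

Thus the question of \cite{JS2} has a positive answer for every space whose quotients all have the HAP. Here $X$ need not be reflexive or contain its square. Section \ref{local} contains the proof, and consequences for duality and the uniform approximation property.

Neither question is solved in full. Theorem \ref{A} assumes that $X$ has the AP and yields only the CAP for its subspaces. Theorem \ref{B} needs subquotients in its hypothesis. We do not address the ergodic conjecture.

\section{Criterion for non-universality}\label{crit}

Scalars are real or complex, and subspaces are closed. We write $\dens U$ for the density character of $U$. For $u=\sum f_i\otimes z_i\in Z^*\pt Z$ and an operator $T\in L(Z)$, put
\[
u(T)=\sum f_i(Tz_i),\qquad \tr u=u(I).
\]

\begin{defi}\label{enflo}
A separable space $Z$ satisfies the \emph{Enflo criterion} if there are $u\in Z^*\pt Z$ with $\tr u=1$ and a constant $C$ with the following property. For each finite dimensional $F\subseteq Z$, the tensor $u$ is in the closure of the set of finite sums
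\[
\sum_i f_i\otimes z_i,\qquad f_i\in F^\perp,\quad \|z_i\|\le1,\quad \sum_i\|f_i\|\le C.
\]
\end{defi}

This covers the usual situation. Suppose that $(z_j,z_j^*)$ is a biorthogonal system of bounded sequences, that the $z_j$ span a dense subspace of $Z$, and that the averages
\[
2^{-n}\sum_{2^n\le j<2^{n+1}}z_j^*\otimes z_j
\]
converge in $Z^*\pt Z$. Their limit satisfies Definition \ref{enflo}, since $\dist(z_j^*,F^\perp)\to0$.

A \emph{commuting approximating sequence} on $X$ is a sequence of finite rank operators $S_n$ tending pointwise to $I$, with $S_nS_m=S_mS_n=S_n$ for $n<m$. A finite dimensional decomposition provides one. By Casazza and Kalton \cite{CK}, every separable space with the metric AP has one.

\begin{lem}\label{distance}
Let $Z$ be a subspace of $X$, and let $(F_r)$ be increasing finite dimensional subspaces with dense union in $Z$. Given a finite dimensional $E\subseteq X$ and $\delta>0$, for all large $r$ we have
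\[
\dist(z,F_r)\le 2\dist(z,E)+\delta\|z\|\qquad(z\in Z).
\]
\end{lem}

\begin{proof}
For each unit vector $z\in Z$ choose a nearest point $e(z)\in E$. Then $\|e(z)\|\le2$. Partition the sphere into finitely many sets on which both $e(z)$ and $\dist(z,E)$ vary by at most $\delta/3$. Two points $z,z'$ of the same set satisfy
\[
\|z-z'\|\le2\dist(z,E)+2\delta/3.
\]
Select one point from each set, and take $r$ so large that all selected points lie within $\delta/3$ of $F_r$.
\end{proof}

The operators in the next proof are modelled on Sinclair's semigroup version of Cohen's factorization theorem \cite{Si}. The final counting step follows the idea of \cite{JS} and \cite{Cu}.

\begin{teo}\label{scale}
Let $X$ have a commuting approximating sequence, and let $Z\subseteq X$ satisfy the Enflo criterion. There are subspaces $Z_t\subseteq X$, $\frac12\le t\le1$, such that for every Banach space $U\ne\{0\}$ the set
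\[
\Gamma=\{t: Z_t\text{ is isomorphic to a complemented subspace of }U\}
\]
has cardinality at most $\dens U$.
\end{teo}

\begin{proof}
\emph{Step 1: the tensors.} Fix $u$ and $C$ as in Definition \ref{enflo}, and $(F_r)$ as in Lemma \ref{distance}. Choose finite sums
\begin{equation}\label{beta}
\beta_r=\sum_i f_{ri}\otimes z_{ri},\qquad f_{ri}\in F_r^\perp,\quad\|z_{ri}\|\le1,\quad\sum_i\|f_{ri}\|\le C,
\end{equation}
with $\|u-\beta_r\|<4^{-r}/2$. Then $\beta_{r+1}-\beta_r$ is a finite sum of tensors $g\otimes a$ with $\|a\|\le2^{-r}$ and $\sum\|g\|\le2^{-r}$.

List the terms of $\beta_1$, followed by those of the successive differences, as $g_i\otimes a_i$. Each $\beta_r$ is a partial sum of $\sum g_i\otimes a_i$, and
\[
\sum_i\|g_i\|<\infty,\qquad \|a_i\|\le1,\qquad a_i\to0,\qquad\sum_i g_i(a_i)=1.
\]

\emph{Step 2: the scale.} Put $\lambda=\sup\|S_n\|\ge1$ and $c=e^{1+\lambda}$. For integers $n_1<n_2<\cdots$ to be chosen and $|t|\le1$, let
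\[
D_k^t=\exp\Big(t\sum_{l=1}^k(I-S_{n_l})\Big),\qquad R_k^t=D_k^t-e^{kt}I,\qquad E_k=S_{n_k}(X),
\]
with $D_0^t=I$ and $E_0=\{0\}$. The operator $R_k^t$ is a limit of polynomials without constant term in $S_{n_1},\dots,S_{n_k}$. Hence its range lies in $E_k$, and $(I-S_{n_{k+1}})R_k^t=0$. It follows that
\[
D_{k+1}^t-D_k^t=e^{kt}\big(\exp(t(I-S_{n_{k+1}}))-I\big).
\]
Expanding the exponential gives
\begin{equation}\label{increments}
\|D_{k+1}^t-D_k^t\|\le ce^{kt},\qquad
\|(D_{k+1}^t-D_k^t)x\|\le ce^{kt}\|x-S_{n_{k+1}}x\|.
\end{equation}

We now choose increasing sequences $(n_k)$ and $(r_k)$, and compact subsets $K_k$ of the unit ball of $Z$. Start with $K_0=\{a_i:i\in\N\}\cup\{0\}$. Given $K_k$, choose $n_{k+1}$ so that
\begin{equation}\label{choice}
\|x-S_{n_{k+1}}x\|\le e^{-2k}\qquad(x\in K_k).
\end{equation}
Then choose $r_{k+1}$ by Lemma \ref{distance}, applied to $E_{k+1}$ and $\delta=e^{-k-1}$. Form $K_{k+1}$ by adding to $K_k$ the finitely many vectors $z_{r_{k+1},i}$.

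Let $\frac12\le t\le1$ and $M=4c$. By the first estimate in \eqref{increments}, the operators $D_k^{-t}$ converge in norm to an operator $G_t$, and $\|G_t-R_k^{-t}\|\le Me^{-kt}$ for $k\ge0$. Therefore
\begin{equation}\label{G}
\|G_t\|\le M,\qquad \dist(G_ty,E_k)\le Me^{-kt}\|y\|\qquad(y\in X).
\end{equation}

Let $V$ be the linear span of $\bigcup_kK_k$. By \eqref{increments} and \eqref{choice}, the limit $D^tx=\lim_lD_l^tx$ exists for $x\in V$. It is linear in $x$, and
\begin{equation}\label{D}
\|D^tx\|\le1+c\sum_{l<k}e^{lt}+c\sum_{l\ge k}e^{-l}\le Me^{kt}\qquad(x\in K_k).
\end{equation}
Passing to the limit in $D_l^{-t}D_l^tx=x$ gives $G_tD^tx=x$. Thus $D^t$ maps $V$ into the closed subspace
\[
Z_t=\{y\in X:G_ty\in Z\}.
\]

\emph{Step 3: the traces.} For a bounded operator $T:Z_s\to Z_t$ define
\[
\tau_{s,t}(T)=\sum_i g_i(G_tTD^sa_i).
\]
The series converges absolutely by \eqref{D} with $k=0$, and $\tau_{t,t}(I)=1$. We claim that
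\begin{equation}\label{zero}
\tau_{s,t}(T)=0\qquad\text{whenever }s<t.
\end{equation}

The bilinear form $(f,x)\mapsto f(G_tTD^sx)$ defines a linear functional $B$ on the algebraic tensor product $Z^*\otimes V\subseteq Z^*\otimes Z$. We have $\tau_{s,t}(T)=\lim_rB(\beta_r)$. When $r=r_k$, the vectors in \eqref{beta} belong to $K_k$, so that representation can be used to compute $B(\beta_r)$.

By \eqref{G} and the choice of $r_k$, each $y\in Z_t$ satisfies
\[
\dist(G_ty,F_{r_k})\le2Me^{-kt}\|y\|+Me^{-k}\|y\|\le3Me^{-kt}\|y\|.
\]
The functionals $f_{r_k,i}$ vanish on $F_{r_k}$. Taking $y=TD^sz_{r_k,i}$ and using \eqref{D}, we obtain
\[
|B(\beta_{r_k})|\le3CM^2e^{-k(t-s)}\|T\|.
\]
This proves \eqref{zero}.

\emph{Step 4: counting.} For $t\in\Gamma$ choose operators $J_t:Z_t\to U$ and $P_t:U\to Z_t$ with $P_tJ_t=I$. Put
\[
\xi_t=\big(\|g_i\|\,J_tD^ta_i\big)_i\in\ell_1(U).
\]
For $s<t$ in $\Gamma$,
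\[
1=\tau_{t,t}(P_tJ_t)-\tau_{s,t}(P_tJ_s)\le M\|P_t\|\,\|\xi_t-\xi_s\|.
\]
So for each integer $N$, the points $\xi_t$ with $\|P_t\|\le N$ are at mutual distance at least $(MN)^{-1}$. There are at most $\dens\ell_1(U)=\dens U$ such values of $t$. Taking the union over $N$ ends the proof.
\end{proof}

\begin{obs}
If $X$ is not near Hilbert, the original constructions of Davie and Szankowski give a subspace satisfying the Enflo criterion inside a subspace of $X$ with a finite dimensional decomposition (see \cite{S} and \cite[Vol.~II, Section 1.g]{LT}). The non-universality theorems of \cite{JS} and \cite{Cu} recalled above thus follow from Theorem \ref{scale}, with no change in those constructions.
\end{obs}

\section{Case of reflexive spaces}\label{refl}

For $T\in L(Z)$ we use the measure of noncompactness
\[
\chi(T)=\inf\{\|Q_FT\|:F\subseteq Z,\ \dim F<\infty\},
\]
where $Q_F:Z\to Z/F$ is the quotient map. It is a seminorm which vanishes exactly on the compact operators. It satisfies $\chi(T)\le\|T\|$ and $\chi(ST)\le\chi(S)\|T\|$. The set $T(B_Z)$ is covered by finitely many balls of any radius greater than $\chi(T)$.

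Call $u\in Z^*\pt Z$ \emph{$\chi$-bounded} if $|u(T)|\le C\chi(T)$ for some $C$ and all $T$. Failure of the CAP gives a tensor of trace one which annihilates the compact operators. This does not directly give $\chi$-boundedness, because $\chi$ need not be equivalent to the essential norm in the absence of approximation properties (see \cite{AT}). We bridge the gap with a quantitative form of Grothendieck's argument for the metric approximation property, whose compact version appears in \cite{CJ}.

\begin{pro}\label{converse}
A separable reflexive space which fails the metric CAP satisfies the Enflo criterion.
\end{pro}

\begin{proof}
Let $Z$ be separable and reflexive, so that $(Z^*\pt Z)^*=L(Z)$. For finite dimensional $F$,
\[
\chi(T)\le\|Q_FT\|=\sup\{|f(Tz)|:f\in F^\perp,\ \|f\|\le1,\ \|z\|\le1\}.
\]
By the bipolar theorem, any $\chi$-bounded tensor of trace one satisfies Definition \ref{enflo}. We may therefore assume that all $\chi$-bounded tensors have trace zero, and must prove the metric CAP.

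For $\delta>0$ let
\[
\mathcal C_\delta=\{T\in L(Z):\|T\|\le1,\ \chi(T)\le\delta\}.
\]
We first show that $I$ belongs to the weak$^*$ closure of $\mathcal C_\delta$. By the bipolar theorem, it suffices to take $u\in Z^*\pt Z$ with $|u|\le1$ on $\mathcal C_\delta$ and prove that $|\tr u|\le1$.

Extend $u$ from the diagonal of $L(Z)\times L(Z)$, keeping it dominated by the seminorm $\max\{\|T\|,\chi(T')/\delta\}$. This gives linear functionals $\varphi,\psi$ on $L(Z)$ with
\[
u=\varphi+\psi,\qquad |\varphi(T)|\le\|T\|,\qquad|\psi(T)|\le\chi(T)/\delta.
\]

Give $\Omega=B_{Z^*}\times B_Z$ the product of the weak topologies, which is compact and metrizable. Setting $\widehat T(f,z)=f(Tz)$ embeds $L(Z)$ isometrically into $\ell_\infty(\Omega)$. Extend $\varphi$ to $\ell_\infty(\Omega)$ with norm at most one. Let $\mu$ be the measure representing the restriction of this extension to $C(\Omega)$.

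By separability, the weak and norm topologies of $\Omega$ have the same Borel sets. Hence the Bochner integral
\[
v=\int_\Omega f\otimes z\,d\mu(f,z)\in Z^*\pt Z
\]
exists. It satisfies $\|v\|\le1$ and $v(T)=\int\widehat T\,d\mu$.

If $(f_n,z_n)\to(f,z)$ in $\Omega$, then
\[
\limsup_n|f_n(Tz_n)-f(Tz)|=\limsup_n|(f_n-f)(Tz_n)|\le2\chi(T).
\]
A partition of unity now shows that $\dist(\widehat T,C(\Omega))\le2\chi(T)$. The extension of $\varphi$ agrees with $\mu$ on continuous functions, so
\[
|\varphi(T)-v(T)|\le4\chi(T).
\]
Consequently $u-v$ is $\chi$-bounded. By our assumption, $|\tr u|=|\tr v|\le1$, as required.

Since $\mathcal C_\delta$ is convex, $I$ also belongs to its closure in the strong operator topology. Fix a finite set $A\subseteq Z$ and $\varepsilon>0$, and put $\delta_k=2^{-k}\varepsilon$. Choose $P_1\in\mathcal C_{\delta_1}$ moving each point of $A$ by at most $\varepsilon$.

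Given $P_k\in\mathcal C_{\delta_k}$, cover $P_k(B_Z)$ by finitely many balls of radius $2\delta_k$. Choose $T\in\mathcal C_{\delta_{k+1}}$ moving their centres by at most $\delta_k$, and set $P_{k+1}=TP_k$. Then $P_{k+1}\in\mathcal C_{\delta_{k+1}}$ and
\[
\|P_{k+1}-P_k\|\le5\delta_k.
\]
The norm limit of $(P_k)$ is a compact contraction which moves each point of $A$ by at most $6\varepsilon$. Hence $Z$ has the metric CAP.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Both $X$ and $X^*$ have the metric AP by \cite{G}, so both have commuting approximating sequences. The statement about subspaces follows from Proposition \ref{converse} and Theorem \ref{scale}.

Now suppose that a quotient of $X$ fails the metric CAP. It has the form $Z^*$ with $Z\subseteq X^*$. The space $Z$ also fails the metric CAP, since among reflexive spaces this property passes to duals by taking adjoints and convex combinations. Apply Theorem \ref{scale} inside $X^*$. The spaces $Z_t^*$ are then quotients of $X$.

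Suppose that $J_t:Z_t^*\to U$ and $P_t:U\to Z_t^*$ satisfy $P_tJ_t=I$ for all $t$. Put
\[
\eta_t=\big(J_t(g_i\circ G_t|_{Z_t})\big)_i\in\ell_1(U).
\]
For $s<t$, equations \eqref{zero} and \eqref{D} give
\[
1=\tau_{s,s}\big((P_sJ_s)^*\big)-\tau_{s,t}\big((P_sJ_t)^*\big)\le M\|P_s\|\,\|\eta_s-\eta_t\|.
\]
As in Step 4 above, $\dens U$ is at least the continuum.
\end{proof}

\section{The approximation property of subquotients is local}\label{local}

Let $\mathcal M(X)$ be the set of all matrices $(f_i(x_j))_{i,j\in\N}$, where $(x_j)$ and $(f_i)$ are norm null sequences in $X$ and $X^*$. We deduce Theorem \ref{B} from the following statement.

\begin{teo}\label{matrix}
If $W$ is crudely finitely representable in $X$, then $\mathcal M(W)\subseteq\mathcal M(X)$.
\end{teo}

The point is that the matrix is reproduced exactly. An approximation would not preserve the identities which express the failure of the AP or of the trace formula. The theorem is trivial for finite dimensional $X$, so we assume that $X$ is infinite dimensional.

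\begin{defi}
Let $B=(b_{ij})$ be supported on $I\times J$, with $I$ and $J$ finite. We call $B$ \emph{remote of size $r$} if, for every finite codimensional $Y\subseteq X$ and every $\delta>0$, there are $y_j\in Y$ and $g_i\in X^*$ of norm at most $r$ such that
\[
|g_i(y_j)-b_{ij}|<\delta\qquad(i\in I,\ j\in J).
\]
For an arbitrary matrix $B$, let $\rho(B)\in[0,\infty]$ be the infimum of $\sum_nr_n$ over all entrywise decompositions $B=\sum_nB_n$ with $B_n$ remote of size $r_n$.
\end{defi}

The function $\rho$ is countably subadditive, $\rho(-B)=\rho(B)$, and $|b_{ij}|\le\rho(B)^2$.

A finitely supported matrix with a single nonzero row or column, whose entries are bounded by $\delta$, is remote of size $\sqrt\delta$. To see this, use multiples of one unit vector of $Y$ and of a functional norming it. A null sequence bounded by $\delta$ splits into finite blocks bounded by $4^{-k}\delta$, $k\ge0$. Hence
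\begin{equation}\label{row}
\rho(B)\le2\sqrt\delta\quad\text{if $B$ is a single row or column, tending to zero and bounded by $\delta$.}
\end{equation}

\begin{lem}\label{absorb}
If $A\in\mathcal M(X)$ and $\rho(B)<\infty$, then $A+B\in\mathcal M(X)$.
\end{lem}

\begin{proof}
Write $A=(f_i(x_j))$. Suppose first that $B$ is remote of size $r$, with support in $I\times J$. Given $\delta>0$, choose $N$ so that $\|x_j\|,\|f_j\|\le\delta$ for $j>N$. Let $F$ be the span of $x_1,\dots,x_N$. Take a finite codimensional subspace $Y\subseteq\bigcap_{i\le N}\ker f_i$ such that
\[
\|x\|\le2\|x+y\|\qquad(x\in F,\ y\in Y).
\]
Choose $y_j$ and $g_i$ for this $Y$ and $\delta$. By the Hahn--Banach theorem there are $h_i\in X^*$ of norm at most $3r$ which agree with $g_i$ on $Y$ and vanish on $F$. Put $y_j=0$ for $j\notin J$ and $h_i=0$ for $i\notin I$. Then
\[
(f_i+h_i)(x_j+y_j)-f_i(x_j)-b_{ij}
=\big(h_i(y_j)-b_{ij}\big)+f_i(y_j)+h_i(x_j).
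\]
The first matrix on the right consists of $|J|$ columns bounded by $\delta$, and the second of $|J|$ columns bounded by $r\delta$. The third consists of $|I|$ rows bounded by $3r\delta$. All these rows and columns tend to zero. By \eqref{row}, we can therefore realize $A+B$ up to an error with arbitrarily small $\rho$, changing each of the two sequences by at most $3r$ in the supremum norm.

Now let $\rho(B)<\varepsilon$, and write $B=\sum B_n$ with sizes satisfying $\sum r_n<\varepsilon$. Choose $m$ with $\sum_{n>m}r_n<\varepsilon/4$. Apply the preceding step successively to $B_1,\dots,B_m$, keeping the sum of the values of $\rho$ on the errors below $\varepsilon/4$. We get
\[
A+B=A'+B',\qquad A'\in\mathcal M(X),\qquad\rho(B')<\varepsilon/2,
\]
where the sequences representing $A'$ are within $3\varepsilon$ of those representing $A$.

Repeat this procedure. The representing sequences converge in $c_0(X)$ and $c_0(X^*)$, and the remainders tend to zero entrywise. The limit sequences represent $A+B$.
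\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
Let $a_{ij}=w_i^*(w_j)$, where both sequences are null, and let $K$ be a constant of crude finite representability. For each $m$, embed the span of $w_1,\dots,w_m$ into $X$ and extend the functionals. This gives $x_j^m\in X$ and $f_i^m\in X^*$ with
\[
\|x_j^m\|\le K\|w_j\|,\qquad\|f_i^m\|\le\|w_i^*\|,\qquad f_i^m(x_j^m)=a_{ij}\quad(j\le m).
\]
Set $x_j^m=0$ for $j>m$. Taking all limits along a fixed free ultrafilter, define
\[
f_i=\text{weak}^*\text{-}\lim_m f_i^m,\qquad b_{ij}=\lim_m f_i(x_j^m),\qquad c_{ij}=a_{ij}-b_{ij}.
\]

Since $\|f_i\|\to0$, for fixed $j$ the limit defining $b_{ij}$ is uniform in $i$. Choose $x_j$ among the vectors $x_j^m$ so that
\[
\sup_i|b_{ij}-f_i(x_j)|\le4^{-j}.
\]
Then $A_0=(f_i(x_j))$ belongs to $\mathcal M(X)$, and \eqref{row} gives $\rho((b_{ij})-A_0)\le2$. By Lemma \ref{absorb}, it remains to show that $\rho((c_{ij}))<\infty$.

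After multiplying the two original sequences by constants, we can split $\N$ into finite intervals $N_0,N_1,\dots$ such that
\[
3K\|w_j\|\le4^{-k},\qquad\|w_j^*\|\le4^{-k}\qquad(j\in N_k).
\]
Let $Y$ have finite codimension in $X$, and let $Q:X\to X/Y$ be the quotient map. We have
\[
\lim_{m'}\lim_m f_i^m(x_j^m-x_j^{m'})=c_{ij},\qquad
\lim_{m'}\lim_m Q(x_j^m-x_j^{m'})=0.
\]
The second identity holds in norm because $X/Y$ is finite dimensional.

Fix $k$ and $l$. For suitable $m'$ and $m$, arbitrarily small perturbations of $x_j^m-x_j^{m'}$, $j\in N_l$, give vectors $y_j\in Y$ of norm at most $4^{-l}$. Moreover $f_i^m(y_j)$ is as close as we wish to $c_{ij}$ on $N_k\times N_l$, and $\|f_i^m\|\le4^{-k}$ for $i\in N_k$. Rescaling vectors and functionals by reciprocal factors, we see that this block of $(c_{ij})$ is remote of size $2^{-k-l}$. Summing over $k$ and $l$ gives $\rho((c_{ij}))\le4$.
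\end{proof}

The next lemma is Grothendieck's matrix form of the approximation problem, stated for a fixed space.

\begin{lem}\label{groth}
Every subquotient of $X$ has the AP if and only if, for all $(a_{ij})\in\mathcal M(X)$ and $(\lambda_j)\in\ell_1$,
\begin{equation}\label{square}
\sum_ja_{ij}\lambda_ja_{jk}=0\ \text{ for all }i,k\qquad\Longrightarrow\qquad\sum_j\lambda_ja_{jj}=0.
\end{equation}
\end{lem}

\begin{proof}
Recall that $Y$ has the AP exactly when each element of $Y^*\pt Y$ inducing the zero operator has trace zero \cite[Vol.~I, Theorem 1.e.4]{LT}.

Suppose that a subquotient $Y$ fails the AP. Write a tensor witnessing this as $\sum\lambda_jy_j^*\otimes y_j$, with $(\lambda_j)\in\ell_1$ and both sequences null. Lifting the vectors and extending the functionals shows that $(y_i^*(y_j))\in\mathcal M(X)$. This matrix violates \eqref{square}.

Conversely, suppose that $(f_i(x_j))$ and $(\lambda_j)$ violate \eqref{square}. Let $Z$ be the closed span of the $x_j$, and let
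\[
Y=Z\big/\big(Z\cap\textstyle\bigcap_i\ker f_i\big).
\]
The induced functionals $\bar f_i$ separate the points of $Y$, and the classes $\bar x_j$ span a dense subspace. Hence $\sum\lambda_j\bar f_j\otimes\bar x_j$ induces the zero operator on $Y$, while its trace is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Part (1) follows from Theorem \ref{matrix} and Lemma \ref{groth}.

For (2), write $u\in W^*\pt W$ as $\sum\lambda_jw_j^*\otimes w_j$, with $(\lambda_j)\in\ell_1$ and both sequences null. Its operator is $R\Lambda S$. Here $S:W\to c_0$ is given by the $w_i^*$, the operator $\Lambda:c_0\to\ell_1$ is multiplication by $(\lambda_j)$, and $R:\ell_1\to W$ is given by the $w_j$.

The operators $R\Lambda S$ and $SR\Lambda$ have the same nonzero eigenvalues, with the same algebraic multiplicities. These eigenvalues and $\tr u$ thus depend only on $(\lambda_j)$ and the matrix $SR\in\mathcal M(W)$. By Theorem \ref{matrix}, some element of $X^*\pt X$ has the same nonzero eigenvalues and the same trace as $u$.
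\end{proof}

Recall that $Y$ has the \emph{uniform approximation property} if there are a constant $C$ and a function $k$ such that each $n$-dimensional subspace is fixed pointwise by an operator on $Y$ of norm at most $C$ and rank at most $k(n)$.

\begin{cor}
Suppose that every subquotient of $X$ has the AP.
\begin{enumerate}
\item Every subquotient of $X^*$ has the AP.
\item If $X$ is real, the same is true of every space uniformly homeomorphic to $X$.
\item If $X$ is superreflexive, every subquotient of $X$ has the uniform approximation property.
\end{enumerate}
Moreover, a complex space is a Lidskii space if and only if its dual is one.
\end{cor}

\begin{proof}
Transposition maps $\mathcal M(X)$ into $\mathcal M(X^*)$, and $\mathcal M(X^*)$ into $\mathcal M(X^{**})$. By local reflexivity and Theorem \ref{matrix}, the last set equals $\mathcal M(X)$. So $\mathcal M(X^*)$ consists exactly of the transposes of the matrices in $\mathcal M(X)$. Condition \eqref{square} and the trace formula are unchanged by transposition. This gives (1) and the last assertion.

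Uniformly homeomorphic real spaces are crudely finitely representable in each other by Ribe's theorem \cite{R}, which gives (2).

For (3), an ultrapower of a subquotient of $X$ is a subquotient of an ultrapower of $X$. It is reflexive and has the AP by Theorem \ref{B}, so it has the metric AP. By \cite[Theorem 9.1]{H}, a space all of whose ultrapowers have the metric AP has the uniform approximation property.
\end{proof}

\section{Final Remarks}

For a separable reflexive space $X$ with the AP, the existence of a separable complementably universal space for its subspaces lies between the HAP and the hereditary CAP. A positive answer to the following question would turn Theorem \ref{A} into a characterization.

\medskip
\noindent{\bf Problem.} If all subspaces of a reflexive space have the CAP, must they all have the AP?
\medskip

The approximating sequence on $X$ is used to place the scale $(Z_t)$ inside $X$. We do not know whether it is needed.

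\medskip
\noindent{\bf Problem.} Does Theorem \ref{A} hold without assuming that $X$ has the AP?
\medskip

Theorem \ref{matrix} reproduces the pairings between vectors and functionals, but not the linear relations among the vectors. The quotient in Lemma \ref{groth} restores those relations, and this is why subquotients appear in Theorem \ref{B}. The original question of \cite{JS2} remains.

\medskip
\noindent{\bf Problem.} Does the HAP alone pass to ultrapowers?

\begin{thebibliography}{99}

\bibitem{AT} K. Astala and H.-O. Tylli, \emph{On the bounded compact approximation property and measures of noncompactness}, J. Funct. Anal. 70 (1987), 388--401.

\bibitem{CK} P. G. Casazza and N. J. Kalton, \emph{Notes on approximation properties in separable Banach spaces}, in: Geometry of Banach Spaces, London Math. Soc. Lecture Note Ser. 158, 1990, 49--63.

\bibitem{CJ} C.-M. Cho and W. B. Johnson, \emph{A characterization of subspaces $X$ of $\ell_p$ for which $K(X)$ is an $M$-ideal in $L(X)$}, Proc. Amer. Math. Soc. 93 (1985), 466--470.

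\bibitem{Cu} W. Cuellar Carrera, \emph{Non-ergodic Banach spaces are near Hilbert}, arXiv:1611.05500.

\bibitem{D} A. M. Davie, \emph{The approximation problem for Banach spaces}, Bull. London Math. Soc. 5 (1973), 261--266.

\bibitem{E} P. Enflo, \emph{A counterexample to the approximation problem in Banach spaces}, Acta Math. 130 (1973), 309--317.

\bibitem{FR} V. Ferenczi and C. Rosendal, \emph{Ergodic Banach spaces}, Adv. Math. 195 (2005), 259--282.

\bibitem{FJ} T. Figiel and W. B. Johnson, \emph{The Lidskii trace property and the nest approximation property in Banach spaces}, J. Funct. Anal. 271 (2016), 566--576.

\bibitem{G} A. Grothendieck, \emph{Produits tensoriels topologiques et espaces nucl\'eaires}, Mem. Amer. Math. Soc. 16 (1955).

\bibitem{H} S. Heinrich, \emph{Ultraproducts in Banach space theory}, J. Reine Angew. Math. 313 (1980), 72--104.

\bibitem{J} W. B. Johnson, \emph{Banach spaces all of whose subspaces have the approximation property}, in: Special Topics of Applied Mathematics, North-Holland, 1980, 15--26.

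\bibitem{JS} W. B. Johnson and A. Szankowski, \emph{Complementably universal Banach spaces}, Studia Math. 58 (1976), 91--97.

\bibitem{JS2} W. B. Johnson and A. Szankowski, \emph{Hereditary approximation property}, Ann. of Math. 176 (2012), 1987--2001.

\bibitem{JS3} W. B. Johnson and A. Szankowski, \emph{The trace formula in Banach spaces}, Israel J. Math. 203 (2014), 389--404.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I, II}, Springer, 1977 and 1979.

\bibitem{Pe} A. Pe\l czy\'nski, \emph{Any separable Banach space with the bounded approximation property is a complemented subspace of a Banach space with a basis}, Studia Math. 40 (1971), 239--243.

\bibitem{Pi} G. Pisier, \emph{Weak Hilbert spaces}, Proc. London Math. Soc. 56 (1988), 547--579.

\bibitem{R} M. Ribe, \emph{On uniformly homeomorphic normed spaces}, Ark. Mat. 14 (1976), 237--244.

\bibitem{Si} A. M. Sinclair, \emph{Continuous Semigroups in Banach Algebras}, London Math. Soc. Lecture Note Ser. 63, 1982.

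\bibitem{S} A. Szankowski, \emph{Subspaces without the approximation property}, Israel J. Math. 30 (1978), 123--129.

\end{thebibliography}

\end{document}
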